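\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Stable solutions of a phase separation system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system
\[ \Delta u = uv^2, \qquad \Delta v = u^2v, \qquad u,v>0 \qquad \mbox{in } \IR^2, \]
and prove that every stable solution is a function of one variable. Nothing is assumed about growth at infinity. This settles the planar case of a problem of Berestycki, Terracini, Wang and Wei, who obtained the conclusion for solutions of linear growth. We also prove a local version of the theorem.
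\end{abstract}

\noindent
{\it \footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J47, 35B35, 35B53, 35B06.}

\section{Introduction}

This paper concerns smooth solutions of
\[ (S) \qquad \left\{ \begin{array}{rcll}
\Delta u &=& uv^2 & \quad \mbox{in } \Omega,\\
\Delta v &=& u^2v & \quad \mbox{in } \Omega,\\
u,v &>& 0 & \quad \mbox{in } \Omega,
\end{array}\right. \]
where $\Omega\subset\IR^N$ is open and connected. The system describes the interface between two strongly repelling Bose--Einstein condensates. It is invariant under the scaling $(u,v)\mapsto(\lambda u(\lambda x),\lambda v(\lambda x))$. A solution is \textbf{stable} if
\begin{equation}\label{stab}
4\int uv\,\phi\psi \le \int |\nabla\phi|^2+|\nabla\psi|^2+v^2\phi^2+u^2\psi^2
\end{equation}
for all Lipschitz $\phi,\psi$ with compact support in $\Omega$. Local minimizers of $\int|\nabla u|^2+|\nabla v|^2+u^2v^2$ are stable. The question we study is whether a stable entire solution must be \textbf{one-dimensional}, that is, a function of $\omega\cdot x$ for some unit vector $\omega$.

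\subsection{The scalar model and earlier work}

The question is modeled on the stable form of De Giorgi's conjecture for
\[ (AC) \qquad \Delta u=u^3-u, \qquad |u|<1 \qquad \mbox{in } \IR^N. \]
For this equation the following is known.

\begin{itemize}
\item Stable solutions are one-dimensional when $N=2$; see \cite{BCN,GG,AC}.
\item Recent preprints prove the same for $N=3$ \cite{CFFFS,LLWWWW}, and a proof for $N\le 7$ has been announced in \cite{OAI}.
\item Stable solutions which are not one-dimensional exist for $N\ge8$ \cite{PW}.
\end{itemize}

The planar proof for $(AC)$ depends on $|\nabla u|$ being bounded. Entire solutions of $(S)$, in contrast, are unbounded, and they may grow very fast.

\begin{thm*} (Berestycki, Lin, Wei and Zhao \cite{BLWZ}) There is a positive solution $(U,V)$ of $U''=UV^2$, $V''=U^2V$ on $\IR$ with $V(t)=U(-t)$ and $U'>0$.
\end{thm*}

We fix this \textbf{profile} and scale it so that $U(0)=V(0)=1$.

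\begin{thm*} (Berestycki, Terracini, Wang and Wei \cite{BTWW})
\begin{enumerate}
\item A stable solution of $(S)$ in $\IR^2$ with $u+v\le C(1+|x|)$ is one-dimensional.
\item For every integer $n\ge2$ there is a solution of $(S)$ in $\IR^2$ which grows like $|x|^n$ and is not one-dimensional.
\end{enumerate}
\end{thm*}

Open Problem 1 of \cite{BTWW} asks, among other things, in which dimensions all stable solutions are one-dimensional. The later rigidity results in the literature all restrict the growth.

\begin{itemize}
\item Farina \cite{Far} proved one-dimensional symmetry in $\IR^2$ for monotone solutions of polynomial growth. Monotonicity is used to show that the growth is in fact linear.
\item Wang proved that solutions of linear growth are one-dimensional in every dimension, first for local minimizers \cite{W1} and then in general \cite{W2}. See \cite{ST} for related results.
\item Farina and Soave \cite{FS} treated solutions of polynomial growth for which $u-v\to\pm\infty$ uniformly as $x_N\to\pm\infty$.
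\item Soave and Zilio \cite{SZ} constructed solutions in $\IR^2$ with exponential growth.
\end{itemize}

To our knowledge the problem for stable planar solutions was open even under polynomial growth. The usual reduction to linear growth is not available for it. A solution of polynomial growth blows down to $(h^+,h^-)$, where $h$ is a harmonic polynomial \cite{BTWW}. Monotonicity forces $h$ to be linear in the plane. Stability of the limit gives no information, since every harmonic function minimizes the Dirichlet integral. The instability therefore has to be found inside the transition layer.

\section{Main Results}

\begin{thm}\label{main1}
Let $(u,v)$ be a stable solution of $(S)$ in $\IR^2$. Then there are $\mu>0$, $t_0\in\IR$ and a unit vector $\omega$ such that
\[ u(x)=\mu\,U(\mu\,\omega\cdot x+t_0), \qquad v(x)=\mu\,V(\mu\,\omega\cdot x+t_0). \]
\end{thm}

In particular, the non-planar solutions of \cite{BTWW} and \cite{SZ} in $\IR^2$ are all unstable, and every local minimizer in $\IR^2$ is one-dimensional. We do not treat $N\ge3$. The theorem has the following local form, in which no bound on the solution is assumed.

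\begin{thm}\label{main2}
For every $\sigma>0$ there is $R>1/\sigma$ with the following property. If $(u,v)$ is a stable solution of $(S)$ in $B_R\subset\IR^2$ and $u(0)=v(0)=1$, then for some unit vector $\omega$
\[ \|u-U(\omega\cdot x)\|_{C^2(B_{1/\sigma})}+\|v-V(\omega\cdot x)\|_{C^2(B_{1/\sigma})}\le\sigma. \]
\end{thm}

After scaling, this shows that the interface $\{u=v\}$ of a stable planar solution is a smooth curve near each of its points at which $u(x)\,{\rm dist}(x,\partial\Omega)$ exceeds a universal constant. In particular it cannot cross itself there.

Our proof has two steps, which resemble those by which Cowan \cite{Cow} studied extremal solutions of a Lane--Emden system. The first step is the stability inequality \eqref{stab} with two independent test functions (compare Lemma \ref{stabb}). One inserts nonlinear functions of the solution into it, and uses the equations to rewrite the gradient terms. The second step is a pointwise comparison of the components, which controls the terms that remain. In \cite{Cow} this is an inequality between powers of $u+1$ and $v+1$, which goes back to Souplet \cite{Sou}. Here $u/v$ takes every positive value already for the profile, so we bound instead the rate at which this ratio can vary (Lemma \ref{pointwise}).

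The new point is the choice of test functions. They are built from the profile, stay bounded however fast the solution grows, and make the integrand of the second variation nonpositive up to an explicit divergence (Lemma \ref{key}). Several devices used along the way are classical. Measuring a gradient against that of the one-dimensional solution is due to Modica \cite{Mod}. Test functions containing the modulus of a gradient appear in \cite{StZ}, and vector fields of Bochner type in \cite{GS}. The final cut-off argument is the one used for $(AC)$.

The first lemma is the argument of \cite[Lemma 1]{Cow} applied to $(S)$. Its conclusion is known for this system (compare \cite{BLWZ,BTWW}). It shows that our theorems also cover solutions which are semi-stable in the sense of Montenegro \cite{Mont}.

\begin{lemma}\label{stabb}
Let $(u,v)$ solve $(S)$, and suppose that smooth functions $\zeta_1,\zeta_2>0$ satisfy
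\[ -\Delta\zeta_1+v^2\zeta_1\ge 2uv\,\zeta_2, \qquad -\Delta\zeta_2+u^2\zeta_2\ge 2uv\,\zeta_1 \qquad \mbox{in } \Omega. \]
Then \eqref{stab} holds.
\end{lemma}

\begin{proof}
Test the two inequalities with $\phi^2/\zeta_1$ and $\psi^2/\zeta_2$, and use Picone's inequality $\int(-\Delta\zeta/\zeta)\phi^2\le\int|\nabla\phi|^2$. This bounds the right side of \eqref{stab} from below by
\[ \int 2uv\Big(\frac{\zeta_2}{\zeta_1}\phi^2+\frac{\zeta_1}{\zeta_2}\psi^2\Big)\ge4\int uv\,\phi\psi. \qedhere \]
\end{proof}

Taking $(\zeta_1,\zeta_2)=(\partial_\omega u,-\partial_\omega v)$ shows that the solutions in Theorem \ref{main1} are indeed stable. From now on $N=2$, and $C,\kappa$ denote positive universal constants.

\begin{lemma}\label{pointwise}
There is a universal $K$ with the following property. Let $(u,v)$ solve $(S)$, put $\rho=u+v$, and suppose that $\Omega$ contains the disc of radius $1/\rho(x_0)$ about $x_0$. Then
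\begin{equation}\label{point}
|\nabla\log u|+|\nabla\log v|\le K\rho \qquad \mbox{at } x_0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta\rho=uv\rho$, so $0\le\Delta\rho\le\rho^3$. We first show that there is $\kappa_0\in(0,\frac13)$ such that a solution in $B_3$ with $\max_{\overline{B_1}}\rho\ge1$ has $\rho(0)>\kappa_0$.

Let $z=\min(\rho,1)$, and let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$. Testing the equation for $\rho$ with $\chi^2(1/z-1)$ gives
\[ \int\chi^2|\nabla\log z|^2\le\int\chi^2+2\int|\chi|\,|\nabla\chi|\,|\nabla\log z|. \]
Hence $\int_{B_2}|\nabla\log z|^2\le C$. So there is $a\in(1,2)$ such that the oscillation of $\log z$ on $\partial B_a$ is at most a universal constant $C_0$. Since $\rho$ is subharmonic, $z=1$ somewhere on this circle, and therefore $\rho\ge e^{-C_0}$ on all of it. The function $h=e^{x_1-2-C_0}$ satisfies $\Delta h=h$ and $h\le e^{-C_0}$ in $B_a$. Wherever $\rho<h$ we have $\Delta(\rho-h)\le\rho-h<0$, so $\rho-h$ has no negative minimum in $B_a$. Thus $\rho(0)\ge e^{-2-C_0}$, which proves the assertion.

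Now translate and scale so that $x_0=0$ and $\rho(0)=\kappa_0$. The system holds in $B_3$, and the assertion gives $\rho<1$ in $B_1$. There $u$ and $v$ are positive solutions of linear equations whose potentials are bounded by $1$. Harnack's inequality and the interior gradient estimate give \eqref{point}, which is scale invariant.
\end{proof}

We need some information on the profile. Define the following functions of $t\in\IR$:
\[ p=\frac{U'}{U},\qquad q=-\frac{V'}{V},\qquad \xi=q'=q^2-U^2,\qquad \eta=-p'=p^2-V^2, \]
\[ W=U^2V^2,\quad d=q-p,\quad c=\frac{U^2-V^2}{p+q},\quad \delta=d-c,\quad A=V^2+cp=U^2-cq. \]
Then $p(t)=q(-t)>0$ and $\eta(t)=\xi(-t)$. Directly from the definitions,
\begin{equation}\label{ident}
W'=-2dW,\qquad d'=\xi+\eta,\qquad \delta=\frac{\xi-\eta}{p+q},\qquad 2A+d'=2pq+d\delta.
\end{equation}
The last identity follows by adding the two expressions for $A$.

\begin{lemma}\label{profile}
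On $\IR$ we have $0<\xi\le pq$ and $0<\eta\le pq$. In particular $q>U$ and $p>V$. For $t\ge0$,
\[ d\ge0,\qquad c\ge0,\qquad \eta\le p^2,\qquad |\delta|\le p,\qquad W\le1,\qquad W\le Ce^{-\kappa t^2}. \]
Moreover, for $t\geq0$ the functions $U$, $q$ and $1/p$ are comparable to $1+t$, and $U'$ and $A$ are bounded.
\end{lemma}

\begin{proof}
We have $\xi'=2q\xi-2pU^2$. If $\xi(t_1)\le0$, then $\xi$ is negative and decreasing on $(t_1,\infty)$. Then $q$ eventually becomes negative, which is false. So $\xi>0$, and by symmetry $\eta>0$. Next,
\[ (\xi-pq)'=2q(\xi-pq)+p\xi+q\eta, \qquad (q/U)'=(\xi-pq)/U. \]
If $\xi>pq$ at $t_1$, this remains true on $(t_1,\infty)$. There $q/U\ge q(t_1)/U(t_1)>1$, so $q'\ge a q^2$ for some $a>0$, and $q$ blows up in finite time. Hence $\xi\le pq$, and by symmetry $\eta\le pq$. We also see that $q/U$ is nonincreasing.

Let $t\ge0$. The signs of $d$ and $c$ follow from $d(0)=0$, $d'>0$ and $U\ge V$. The bounds on $\eta$ and $\delta$ and the bound $W\le1$ follow from the definitions and \eqref{ident}. By convexity $U\ge\kappa(1+t)$, and then $q>U$ gives $V\le Ce^{-\kappa t^2}$. Since $U\le e^{p(0)t}$, the function $U''=UV^2$ is integrable, so $U'$ is bounded. The remaining statements follow from this, from $U\le q\le CU$, and from $c\le U$.
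\end{proof}

Since $U/V$ is an increasing diffeomorphism of $\IR$ onto $(0,\infty)$, every solution of $(S)$ can be written uniquely as
\[ u=\mu\,U(t),\qquad v=\mu\,V(t), \]
with smooth functions $\mu=\mu(x)>0$ and $t=t(x)$. All the functions of $t$ above are henceforth evaluated at $t(x)$. Put
\[ m=\log\mu,\qquad r=\frac{|\nabla t|}{\mu},\qquad w=r-1,\qquad E=r^2-1. \]
Dividing the equations in $(S)$ by $u$ and $v$ gives
\[ \frac{\Delta\mu}{\mu}+p(\Delta t+2\nabla m\cdot\nabla t)=-V^2\mu^2E,\qquad
\frac{\Delta\mu}{\mu}-q(\Delta t+2\nabla m\cdot\nabla t)=-U^2\mu^2E, \]
that is,
\begin{equation}\label{tm}
\Delta t=c\mu^2E-2\nabla m\cdot\nabla t,\qquad \Delta m=-A\mu^2E-|\nabla m|^2.
\end{equation}
We have $\nabla\log(u/v)=(p+q)\nabla t$ and $\rho=\mu(U+V)\le\mu(p+q)$. So \eqref{point} implies $r\le K$.

\begin{lemma}\label{key}
Let $(u,v)$ be a stable solution of $(S)$ in $\Omega\subset\IR^2$ with $r\le K$, and set
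\[ \D=W^{3/2}\big(r^2|\nabla m|^2+|\nabla r|^2+\mu^2w^2\big). \]
Then $\int\D\chi^2\le C\int|\nabla\chi|^2$ for every Lipschitz $\chi$ with compact support in $\Omega$.
\end{lemma}

\begin{proof}
If $u/v$ is constant, the equations force $u=v$. Then $\D=u^2$, and it suffices to take $\phi=\psi=\chi$ in \eqref{stab}. Otherwise, since $u$ and $v$ are real analytic, $t\ne0$ and $r>0$ almost everywhere.

Define $\phi=\phi_0+\phi_1$ and $\psi=\psi_0+\psi_1$ by
\[ \phi_0=U',\qquad \phi_1=\min(w,0)\,UV\Big(1-\frac qp\Big)^+, \]
\[ \psi_0=-V',\qquad \psi_1=\min(w,0)\,UV\Big(1-\frac pq\Big)^+. \]
These functions are locally Lipschitz and bounded by a universal constant, and $\phi_1\psi_1=0$. Put
\[ L_1=-\Delta\phi_0+v^2\phi_0-2uv\psi_0,\qquad L_2=-\Delta\psi_0+u^2\psi_0-2uv\phi_0. \]
Insert $(\chi\phi,\chi\psi)$ into \eqref{stab}, and integrate by parts the terms $\chi^2\nabla\phi_0\cdot\nabla(\phi_0+2\phi_1)$ and $\chi^2\nabla\psi_0\cdot\nabla(\psi_0+2\psi_1)$. This gives
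\begin{equation}\label{tested}
0\le\int\chi^2\Q+\nabla(\chi^2)\cdot Y+(\phi^2+\psi^2)|\nabla\chi|^2,
\end{equation}
where
\begin{align*}
\Q&=(\phi_0+2\phi_1)L_1+(\psi_0+2\psi_1)L_2+|\nabla\phi_1|^2+|\nabla\psi_1|^2+v^2\phi_1^2+u^2\psi_1^2,\\
Y&=\phi\nabla\phi_1-\phi_1\nabla\phi_0+\psi\nabla\psi_1-\psi_1\nabla\psi_0.
\end{align*}

On $\{r>0\}$ let
\[ Z=\nabla\log|\nabla t|-\frac{\Delta t}{|\nabla t|^2}\nabla t. \]
If $\vartheta$ is a local choice of the polar angle of $\nabla t$, then $Z=(-\partial_2\vartheta,\partial_1\vartheta)$. Hence $\dv Z=0$. Also $r^2Z=\mu^{-2}(D^2t\,\nabla t-\Delta t\,\nabla t)$ extends smoothly to $\Omega$. So for $\E\in(0,1)$ the vector field
\[ X=W\big(\alpha\nabla m-d\beta\nabla t-r^2Z\big)-\E W^{3/2}E^+\nabla m, \]
where
\[ \alpha=\alpha(r)=2r^2+E^+,\qquad \beta=\beta(r)=2w+(w^+)^2, \]
is locally Lipschitz in $\Omega$. We make two \textbf{claims}, which are proved at the end of the paper. For a small universal $\E$, almost everywhere in $\Omega$,
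\begin{equation}\label{claim1}
|X|^2+|Y|^2\le C\D
\end{equation}
and
\begin{equation}\label{claim2}
\Q+\dv X\le-\kappa\D.
\end{equation}
Adding $0=\int\dv(\chi^2X)$ to \eqref{tested} and using the claims, we get
\[ \kappa\int\chi^2\D\le C\int|\chi|\,|\nabla\chi|\sqrt{\D}+C\int|\nabla\chi|^2. \]
Young's inequality completes the proof.
\end{proof}

\textbf{Proof of Theorem \ref{main1}.} By Lemma \ref{pointwise} we have $r\le K$ in $\IR^2$. For $R>1$, apply Lemma \ref{key} with $\chi$ equal to $1$ on $B_{\sqrt R}$, to $2-2\log|x|/\log R$ on $B_R\setminus B_{\sqrt R}$, and to $0$ elsewhere. This gives
\begin{equation}\label{log}
\int_{B_{\sqrt R}}\D\le\frac{C}{\log R}.
\end{equation}
Letting $R\to\infty$ we find $r\equiv1$ and $\nabla m\equiv0$. So $|\nabla t|=\mu$ is constant, and $\Delta t=0$ by \eqref{tm}. Then $|D^2t|^2=\frac12\Delta|\nabla t|^2=0$, and therefore $t=\mu\,\omega\cdot x+t_0$ for a unit vector $\omega$.
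\hfill$\Box$

\medskip

\textbf{Proof of Theorem \ref{main2}.} Let $(u_j,v_j)$ be stable solutions in $B_{R_j}$ with $u_j(0)=v_j(0)=1$ and $R_j\to\infty$. It is enough to show that a subsequence converges in $C^2_{loc}(\IR^2)$ to $(U(\omega\cdot x),V(\omega\cdot x))$ for some $\omega$.

Put $R_j'=(R_j-1)/(K+1)$. At any point where $|x|+1/\rho_j(x)<R_j$, Lemma \ref{pointwise} applies and gives $|\nabla(1/\rho_j)|\le K$. Since $1/\rho_j(0)=\frac12$, a continuity argument along rays shows that this condition holds throughout $B_{R_j'}$. So \eqref{point} holds there, and Lemma \ref{key} gives \eqref{log} for every $R<R_j'$.

Along a subsequence, $1/\rho_j$ converges locally uniformly in $\IR^2$ to a Lipschitz function $f\ge0$. Let $\mathcal O$ be the component of $\{f>0\}$ containing $0$. By \eqref{point}, $\log u_j$ and $\log v_j$ are locally bounded in $\mathcal O$. Hence a further subsequence converges in $C^2_{loc}(\mathcal O)$ to a solution of $(S)$. By \eqref{log}, the limit has $r\equiv1$ and $\nabla m\equiv0$. As in the previous proof it equals $(U(\omega\cdot x),V(\omega\cdot x))$ in $\mathcal O$, because $\mu(0)=1$ and $t(0)=0$. Thus $f=1/(U+V)(\omega\cdot x)$ on $\overline{\mathcal O}$. Since $f=0$ on $\partial\mathcal O$, this boundary is empty and $\mathcal O=\IR^2$.
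\hfill$\Box$

\medskip

\textbf{Proof of Claims (\ref{claim1}) and (\ref{claim2}).} Exchanging $u$ and $v$ changes $t$ into $-t$ and leaves $\Q$, $X$, $Y$ and $\D$ unchanged. So we may work in the set where $t>0$ and $r>0$. There
\[ \phi_1=0,\qquad \psi_1=\min(w,0)\,UVk,\qquad k:=\frac dq\in(0,1), \]
and by Lemma \ref{profile}
\begin{equation}\label{k}
0<k'=\frac{q\eta+p\xi}{q^2}\le\frac{2p^2}{q}.
\end{equation}
Let $\nu=\nabla t/|\nabla t|$, and define the vectors
\[ M=\frac{r\nabla m}{\mu},\qquad S=\frac{\nabla r}{\mu}. \]
The subscripts $1$ and $2$ on $M$ and $S$ denote their components along $\nu$ and $\nu^\perp$. In this notation $\nabla t=\mu r\nu$ and $\nabla m\cdot\nabla t=\mu^2M_1$, and \eqref{tm} gives
\[ \Delta t=\mu^2(cE-2M_1),\qquad Z=\frac\mu r\big(S+M+(2M_1-cE)\nu\big). \]
Also $\D=W^{3/2}\mu^2(|M|^2+|S|^2+w^2)$. Where $r<1$ we have
\begin{equation}\label{gradpsi}
\nabla\psi_1=UV\mu\,\big(kS+(k'-dk)\,rw\,\nu\big),
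\end{equation}
while $\psi_1=0$ and $\nabla\psi_1=0$ almost everywhere on $\{r\ge1\}$.

To prove \eqref{claim1}, note that $|\psi|\le CUV$ and $|\nabla\psi_0|=U^2V\mu r$. Together with $r\le K$, Lemma \ref{profile} and the formulas above, this gives
\[ |X|+|Y|\le CW\mu\,(1+t)\big(|M|+|S|+|w|\big). \]
Since $\sqrt W(1+t)^2$ is bounded, \eqref{claim1} follows.

We turn to \eqref{claim2}. Write $\Q+\dv X=W\mu^2\F$. We must show that
\begin{equation}\label{goal}
\F\le-\kappa\sqrt W\big(|M|^2+|S|^2+w^2\big).
\end{equation}
Differentiating the equations for $U$ and $V$ gives $L_1=-U'''\mu^2E-U''\Delta t$ and $L_2=V'''\mu^2E+V''\Delta t$. Since $U'''=(p-2q)UV^2$ and $V'''=(2p-q)U^2V$, we get
\begin{equation}\label{L}
L_1=UV^2\mu^2\big((q+\delta)E+2M_1\big),\qquad L_2=U^2V\mu^2\big((p-\delta)E-2M_1\big).
\end{equation}
Using \eqref{ident}, \eqref{tm}, \eqref{L} and $\dv Z=0$, we obtain
\begin{equation}\label{four}
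\begin{aligned}
\frac{\phi_0L_1+\psi_0L_2}{W\mu^2}&=-2dM_1+(2A+d'-2d\delta)E,\\
\frac{\dv(W\alpha\nabla m)}{W\mu^2}&=-2d\alpha M_1+\frac{\alpha'}{r}\,S\cdot M-\alpha AE-\frac{\alpha}{r^2}|M|^2,\\
-\frac{\dv(Wd\beta\nabla t)}{W\mu^2}&=(2d^2-d')\beta r^2-d\beta' rS_1-d\beta(cE-2M_1),\\
-\frac{\dv(Wr^2Z)}{W\mu^2}&=-2(S_1-dr^2)(S_1+3M_1-cE)-2S_2(S_2+M_2).
\end{aligned}
\end{equation}
Here $\alpha'$ and $\beta'$ are derivatives with respect to $r$. Let $\F_0$ be the sum of the four right hand sides. Almost everywhere on $\{r=1\}$ we have $S=0$, so the choice of one-sided derivative there is immaterial.

\smallskip
\emph{The region $r\ge1$.} Here $\alpha=3r^2-1$ and $\beta=E$. Adding the lines of \eqref{four} gives
\begin{align*}
\F_0={}&-2|S|^2+4S_2M_2-(3-r^{-2})|M|^2+2dEM_1+2cES_1\\
&+(2d\delta-dc-3A-d')E^2\\
={}&-2\big(M_1-\tfrac d2E\big)^2-2\big(S_1-\tfrac c2E\big)^2-BE^2-2(S_2-M_2)^2-(1-r^{-2})|M|^2,
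\end{align*}
where, by \eqref{ident},
\[ B=3A+d'-2d\delta-\tfrac12\delta^2=3pq-\tfrac12(d'+d\delta+\delta^2). \]
By Lemma \ref{profile}, $d'+d\delta=2(q\xi+p\eta)/(p+q)\le2pq$ and $\delta^2\le pq$. So $B\ge\frac32pq\ge p^2$. Consequently the first three terms in the last expression for $\F_0$ add up to at most $-\kappa(1+t)^{-4}(M_1^2+S_1^2+E^2)$.

The last term of $X$ contributes the remainder of $\F$:
\[ \F=\F_0+\E\sqrt W\,\big(3dEM_1-2S_1M_1+AE^2-2S_2M_2+(1-r^{-2})|M|^2\big). \]
Since $\sqrt W(1+t)^5$ is bounded, the first three new terms are absorbed if $\E$ is small. The last one is absorbed because $\E\sqrt W\le1$. For the same reason,
\[ -2(S_2-M_2)^2-2\E\sqrt W\,S_2M_2\le-\E\sqrt W\,(S_2^2+M_2^2). \]
As $E\ge w\ge0$, this proves \eqref{goal} for $r\ge1$.

\smallskip
\emph{The region $r<1$.} Here $\alpha=2r^2$ and $\beta=2w$. Since $2wr^2-E=(2r+1)w^2$, adding the lines of \eqref{four} gives
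\begin{align*}
\F_0={}&-2|S|^2-2|M|^2-2S_1M_1+2S_2M_2+(2dE+4dw)M_1+(2cE+2drw)S_1\\
&-2AE^2+(2d^2-d')(2r+1)w^2-2dcE(E+w).
\end{align*}
Put $\gamma=Uk$, $g=d-\gamma$ and $\Theta=(k')^2/(1-k^2)$. The remainder of $\F$ comes from $2\psi_1L_2+u^2\psi_1^2+|\nabla\psi_1|^2$. By \eqref{gradpsi} and \eqref{L},
\[ \F=\F_0+2\gamma w\big((p-\delta)E-2M_1\big)+\gamma^2w^2+\big(k(S_1-drw)+k'rw\big)^2+k^2S_2^2. \]
By the Cauchy--Schwarz inequality, the last two terms are together at most $(S_1-drw)^2+\Theta r^2w^2+S_2^2$. Let $s=r+1$, so that $E=sw$. Completing squares, we find
\begin{equation}\label{squares}
\F\le-(S_1+M_1-cE)^2-(M_1-\delta E-2gw)^2-(S_2-M_2)^2-M_2^2+Jw^2,
\end{equation}
where
\begin{align*}
J={}&c^2s^2+(\delta s+2g)^2-2As^2+(2d^2-d')(2r+1)-2dc(s^2+s)\\
&+2\gamma(p-\delta)s+\gamma^2+(d^2+\Theta)r^2.
\end{align*}
Now substitute $c=d-\delta$, $\gamma=d-g$ and $2A=2p^2+2pd+d\delta-d'$. This gives
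\begin{equation}\label{J}
J=s^2(2\delta^2-d\delta-2p^2)-2pd\,rs+r^2(d'+\Theta)+gs(6\delta-2p)+g(5g-2d).
\end{equation}
We show that $J\le-p^2/6$.

By \eqref{k}, $\Theta\le4p^3/(p+2d)$. Also $U^2=q^2-\xi\ge qd\ge d^2$, and so
\[ 0\le g=\frac{d\,\xi}{q(q+U)}\le\frac{pd}{p+2d}. \]
These bounds, those of Lemma \ref{profile}, and \eqref{J} are all homogeneous if $\xi,\eta,d',\Theta$ are given degree two. We may therefore take $p=1$. Then
\[ 0\le\xi\le1+d,\quad 0\le\eta\le1,\quad \delta=\frac{\xi-\eta}{2+d}\le d,\quad \Theta\le\frac4{1+2d},\quad 0\le g\le\frac d{1+2d}. \]
From $8d\le(1+2d)^2$ we get $d\ge4g-\frac12$, so that $g(5g-2d)\le g(1-3g)\le\frac1{12}$. Since $s\ge1$ and $s\ge2r$, \eqref{J} yields
\[ \frac J{s^2}\le-2+\frac1{12}+K_1+K_2, \]
where
\[ K_1=2\delta^2-d\delta+g(6\delta-2)^+,\qquad K_2=\tfrac14(d'+\Theta-4d)^+. \]
It is enough to check that $K_1+K_2\le\frac74$. There are three cases.

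\begin{itemize}
\item Let $\delta<0$. Then $|\delta|\le1/(2+d)\le\frac12$, so $K_1\le|\delta|(1+d)\le1$. Also $d'=2\eta+(2+d)\delta\le2-2|\delta|$. Hence either $K_2=0$, or
\[ K_1+K_2\le|\delta|(1+d)+\tfrac14(6-2|\delta|-4d)\le\tfrac32+\tfrac12|\delta|\le\tfrac74. \]

\item Let $\delta\ge0$ and $d\le1$. We have $d'+\Theta-4d\le2-3d+4/(1+2d)$. The right side is convex and decreasing in $d$, and equals $6$ at $d=0$ and $\frac13$ at $d=1$. So $K_2\le\frac32-\frac{17}{12}d$. Moreover $\delta\le\min(d,\frac23)$ and $g\le\frac13$, which gives $K_1\le\delta^2+\delta\le\frac53d$. The sum is at most $\frac32+\frac14d\le\frac74$.

\item Let $\delta\ge0$ and $d\ge1$. The same function shows that $K_2\le\frac1{12}$. From $\delta\le(1+d)/(2+d)$ and $(d-1)^2\ge0$ we get $d\ge9\delta-5$. Since $g\le\frac12$,
\[ K_1\le5\delta-7\delta^2+(3\delta-1)^+\le\tfrac97, \]
and the sum is less than $\frac74$.
\end{itemize}

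Thus $J\le-p^2/6$. By \eqref{squares} and Lemma \ref{profile},
\[ \F\le-\kappa(1+t)^{-4}\big(|M|^2+|S|^2+w^2\big) \]
for $r<1$. This implies \eqref{goal} and completes the proof of \eqref{claim2}.
\hfill$\Box$

\end{document}
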